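\documentclass{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\up}[1]{{\uparrow_{#1}}}
\newcommand{\restr}{{\restriction}}
\newcommand{\tuple}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheoremstyle{noname}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{noname}
\newtheorem*{nonamethm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Initial segments of the Ziegler degrees]{Initial segments and the
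two-quantifier theory of the Ziegler degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ziegler reducibility determines which finitely generated groups must occur
together in an existentially closed group. Downey, Lempp and Scott proved
that every countable distributive lattice with least element is an initial
segment of the Ziegler degrees. We prove the same for every upper semilattice
of size at most~$\aleph_1$ with least element and the countable predecessor
property. Under the continuum hypothesis, this determines all initial
segments. We deduce that the $\forall\exists$-theory of the partial order of
Ziegler degrees is decidable. This is optimal, since the
$\forall\exists\forall$-theory is known to be undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Say that a finitely generated group~$G$ \emph{entails} a finitely generated
group~$H$ if every existentially closed group containing a copy of~$G$ also
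contains a copy of~$H$. Ziegler~\cite{Zi80} discovered that this relation is
computability-theoretic: it holds exactly when the word problem of~$H$
reduces to that of~$G$ under what is now called Ziegler
reducibility,~$\leq_Z$. He also showed that every Ziegler degree contains the
word problem of a finitely generated group. (See~\cite{Sc24} for an account
of both results.) The poset~$\cD_Z$ of Ziegler degrees is therefore the poset
of finitely generated groups under entailment.

Informally, $A \leq_Z B$ means that each fact $x \in A$ can be derived
effectively from finitely many facts $y \in B$, and each fact $x \notin A$
from finitely many facts $y \in B$ together with at most one fact
$z \notin B$. The precise version is Definition~\ref{def:Z}.
\smallskip

We address two basic questions about~$\cD_Z$: what are its initial segments,
and at which quantifier level does its theory become undecidable? For the
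Turing degrees~$\cD_T$, the first question was answered in stages.
Lachlan~\cite{La68} realized the countable distributive lattices with least
element, Lerman~\cite{Le71} the finite lattices, and Lachlan and
Lebeuf~\cite{LL76} the countable upper semilattices with least element.
Abraham and Shore~\cite{AS86} reached size~$\aleph_1$. As to the second,
Shore~\cite{Sh78} and Lerman (see~\cite{Le83}) decided the
$\forall\exists$-theory of~$\cD_T$, and Schmerl showed that its
$\forall\exists\forall$-theory is undecidable (see~\cite{Le83}).

For~$\cD_Z$, Jacobsen-Grocott, Lempp and Scott~\cite{JLS} realized the finite
distributive lattices as initial segments and concluded that the
$\forall\exists\forall$-theory is undecidable. Downey, Lempp and
Scott~\cite{DLS26} realized the countable distributive lattices with least
element, and concluded that the full theory is computably isomorphic to true
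second-order arithmetic. To our knowledge, no nondistributive lattice has
been realized before.

We prove two structural theorems. A \emph{usl} is an upper semilattice with
least element. It has the \emph{countable predecessor property} if each
element has only countably many elements below it, as is the case
in~$\cD_Z$.

\begin{theorem}[Main Theorem]\label{thm:main}
Every usl of size at most~$\aleph_1$ with the countable predecessor property
is isomorphic to an ideal of~$\cD_Z$.
\end{theorem}

In either degree structure, an initial segment of size at most~$\aleph_1$
lies in an ideal of size at most~$\aleph_1$. So by Theorem~\ref{thm:main} and
its counterpart in~\cite{AS86}, $\cD_Z$ and~$\cD_T$ have the same initial
segments of that size, up to isomorphism. Under the continuum hypothesis
there are no others. In ZFC, the bound~$\aleph_1$ cannot be replaced
by~$2^{\aleph_0}$ (Proposition~\ref{prop:bound}). In terms of groups, the
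theorem implies that the groups entailed by a single finitely generated
group, taken up to mutual entailment, can form any countable usl with a
greatest element.

An \emph{end extension} of a finite usl~$P$ is a finite poset $Q \supseteq P$
in which~$P$ is downward closed and $\{a \in P \mid a \leq q\}$ is an ideal
of~$P$ for every $q \in Q$.

\begin{theorem}\label{thm:ext}
If~$P$ is a finite sub-usl of~$\cD_Z$ and~$Q$ is an end extension of~$P$,
then the inclusion of~$P$ extends to an order embedding of~$Q$ into~$\cD_Z$.
\end{theorem}

Together with~\cite{JLS}, these results locate the boundary of decidability.

\begin{theorem}\label{thm:AE}
In the language of partial orders, the $\forall\exists$-theory of~$\cD_Z$ is
decidable. It equals the $\forall\exists$-theory of~$\cD_T$, whereas the
$\forall\exists\forall$-theories of the two structures differ.
\end{theorem}

Most of the work is in Theorem~\ref{thm:main}. In~\cite{DLS26}, lattice
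elements are represented by sets of coordinates and joins by unions, which
ties the method to distributivity. Lerman's tables of equivalence relations
handle nondistributive lattices, but do not distinguish positive from
negative information. We use tables of preorders, equipped with \emph{gates}
that record what one negative query can exclude. The key combinatorial fact
about them is Lemma~\ref{lem:sep}. Enlarging a table by attaching copies of
another goes back to the lattice representations of J\'onsson~\cite{Jo53} and
Pudl\'ak~\cite{Pu76}. Our use of monotonicity to locate the negative query
(Claim~\ref{cl:box}) develops the splitting argument of
\cite[Lemma~5.3]{DLS26}. The plan of extending a generic filter along an
$\omega_1$-chain of countable ideals is that of~\cite{AS86}.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:AE} derives
Theorem~\ref{thm:AE} from the two structural theorems, which are proved in
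Sections~\ref{sec:ext} and~\ref{sec:main}. Section~\ref{sec:bound} concerns
the bound~$\aleph_1$.

\section{Notation}\label{sec:notation}

An \emph{axiom for~$x$} is a triple $(x,D,E)$, where $x \in \omega$ and $D,E$
are finite subsets of~$\omega$. It \emph{applies} to~$B$ if $D \subseteq B$
and $E \cap B = \emptyset$. The elements of~$D$ are its \emph{positive
queries}, and those of~$E$ its \emph{negative queries}. Throughout, $\Phi$
denotes a c.e.\ set of axioms with no negative queries, and~$\Psi$ a c.e.\ set
of axioms with at most one negative query each. We write $\Phi[B]$ for the
set of~$x$ such that some axiom for~$x$ in~$\Phi$ applies to~$B$, and
similarly $\Psi[B]$.

\begin{defn}\label{def:Z}
Let $A,B \subseteq \omega$.
\begin{enumerate}
\item $A$ is \emph{enumeration reducible} to~$B$, written $A \leq_e B$, if
$A = \Phi[B]$ for some~$\Phi$.
\item The pair $(\Phi,\Psi)$ is \emph{valid on~$B$} if $\Psi[B]$ is the
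complement of $\Phi[B]$.
\item $A \leq_Z B$ if $A = \Phi[B]$ for some pair $(\Phi,\Psi)$ that is valid
on~$B$.
\end{enumerate}
\end{defn}

The relation~$\leq_Z$ is a preorder which implies both $\leq_e$ and~$\leq_T$.
Its degrees form a usl~$\cD_Z$, with join induced by~$\oplus$ and with the
computable sets as least element. We write $A \leq_c B$ if there is a
computable sequence of canonical finite sets~$F_x$ such that $x \in A$ iff
$F_x \subseteq B$. Clearly $A \leq_c B$ implies $A \leq_Z B$.

A \emph{sub-usl} contains~$0$ and is closed under joins. An \emph{ideal} is a
downward closed sub-usl. The greatest element of a finite usl is denoted
by~$1$.

\section{\texorpdfstring{The two-quantifier theory of $\cD_Z$}{The
two-quantifier theory of DZ}}\label{sec:AE}

We use the decision procedure of Shore~\cite{Sh78} and Lerman~\cite{Le83},
and include its short justification.

\begin{theorem}[Shore/Lerman]\label{thm:SL}
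Let~$\cP$ be a usl such that every finite usl is isomorphic to an ideal
of~$\cP$, and such that Theorem~\ref{thm:ext} holds with~$\cP$ in place
of~$\cD_Z$. For a quantifier-free formula~$\theta$ in the language
$\{\leq\}$, the following are equivalent:
\begin{enumerate}
\item $\cP \models \forall \tuple x\, \exists \tuple y\;
\theta(\tuple x,\tuple y)$.
\item Whenever a usl~$P$ is generated by a tuple~$\tuple a$ of the same
length as~$\tuple x$, there are an end extension~$Q$ of~$P$ and a
tuple~$\tuple b$ with $Q = P \cup \tuple b$ and
$Q \models \theta(\tuple a,\tuple b)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume~(1). Identify~$P$ with an ideal of~$\cP$, and choose
witnesses~$\tuple b$ for~$\tuple a$. Then $P \cup \tuple b$ is an end
extension as in~(2). Conversely, given $\tuple a$ in~$\cP$, apply~(2) to the
sub-usl~$P$ that it generates, and embed~$Q$ into~$\cP$ over~$P$.
\end{proof}

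\begin{proof}[Proof of Theorem~\ref{thm:AE}]
The hypotheses of Theorem~\ref{thm:SL} hold for~$\cD_Z$ by
Theorems~\ref{thm:main} and~\ref{thm:ext}. They hold for~$\cD_T$
by~\cite{Le71} and~\cite{KP54}; see also~\cite{Le83}. Condition~(2) does not
mention~$\cP$, and it is decidable because $|P| \leq 2^{|\tuple x|}$ and
$|Q| \leq |P| + |\tuple y|$. So the two $\forall\exists$-theories are equal
and decidable.

To separate the structures, consider the sentence
\begin{equation}\label{eq:diff}
\exists a\, \exists b\, \big( a \nleq b \ \&\ b \nleq a \ \&\
\forall x\, (a \vee x = b \vee x \rightarrow a \leq x) \big).
\end{equation}
The graph of~$\vee$ has a universal definition from~$\leq$, so this can be
written as an $\exists\forall\exists$-sentence about partial orders. It fails
in~$\cD_T$ by the theorem of Posner and Robinson~\cite{PR81} that for all
nonzero Turing degrees $a,b$ there is~$x$ with $a \vee x = b \vee x = x'$.

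For~$\cD_Z$, we use a familiar property of cuts (compare~\cite{AKC03}). Let
$A,B \subseteq \mathbb{Q}$ be the left and right cuts of an irrational
number, chosen so that neither is c.e. Suppose that $A = \Phi[B \oplus X]$.
Then $q \in A$ iff~$\Phi$ has an axiom for~$q$ whose queries to~$X$ lie
in~$X$ and whose queries to~$B$ all exceed~$q$. Indeed, if $q \in A$, any
axiom for~$q$ that applies has this form. If $q \in B$, an axiom of this form
would apply, which is impossible. Thus $A \leq_e B \oplus X$ implies
$A \leq_e X$, and the same holds with~$A$ and~$B$ exchanged.

Taking $X = \emptyset$ shows that $A$ and~$B$ are $\leq_Z$-incomparable. If
$A \oplus X \equiv_Z B \oplus X$, then both~$A$ and its complement are
enumeration reducible to~$X$, and so $A \leq_Z X$. Hence~\eqref{eq:diff}
holds in~$\cD_Z$.
\end{proof}

When a symbol for join is added, the $\forall\exists$-theory of~$\cD_T$
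remains decidable~\cite{JS93}. By~\eqref{eq:diff}, the corresponding theory
of~$\cD_Z$ is a different one. We do not know whether it is decidable.

\section{An extension theorem for the Ziegler degrees}\label{sec:ext}

The following is an adaptation of the argument of Kleene and
Post~\cite{KP54}.

\begin{nonamethm}[Theorem~\ref{thm:ext}]
If~$P$ is a finite sub-usl of~$\cD_Z$ and~$Q$ is an end extension of~$P$,
then the inclusion of~$P$ extends to an order embedding of~$Q$ into~$\cD_Z$.
\end{nonamethm}

\begin{proof}
We may assume $Q \neq P$. Choose a set~$X_a$ of each degree $a \in P$, and
let~$X$ be the join of these sets. Let
$G = \bigoplus_{r \in Q \setminus P} G_r$ be $1$-generic relative to~$X$.
Then no~$G_r$ is Turing reducible to the join of~$X$ and the other~$G_{r'}$.

We claim that $X_a \leq_Z X_b \oplus G$ implies $X_a \leq_Z X_b$. Let
$(\Phi,\Psi)$ be the given reduction. Consider the strings~$\tau$ such that
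some axiom of $\Phi$ or~$\Psi$ applies to $X_b \oplus \tau$, with all queries
to~$\tau$ below~$|\tau|$, and yields a false statement about~$X_a$. They form
an $X$-c.e.\ set containing no initial segment of~$G$. By genericity, some
$\sigma \subset G$ has no extension in this set. Keep only those axioms whose
queries to the second half of the oracle are satisfied by some
$\tau \supseteq \sigma$, and delete these queries. With oracle~$X_b$, the
resulting axioms yield no false statement, and they yield every statement
obtained from $X_b \oplus G$. No negative queries were added, so the claim
follows.

For $q \in Q$, let~$q^-$ be the greatest element of~$P$ below~$q$, and set
\[
Y_q = X_{q^-} \oplus \bigoplus \{ G_r \mid r \in Q \setminus P,\ r \leq q\}.
\]
Then $Y_q \equiv_Z X_q$ for $q \in P$, and $q \leq r$ implies
$Y_q \leq_Z Y_r$. Suppose $q \nleq r$. If $q \notin P$, then
$G_q \leq_Z Y_q$ but $G_q \nleq_T Y_r$. If $q \in P$, then $q \nleq r^-$, so
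$X_q \nleq_Z X_{r^-} \oplus G$ by the claim. In both cases
$Y_q \nleq_Z Y_r$.
\end{proof}

\section{\texorpdfstring{Embedding upper semilattices of size at most
$\aleph_1$}{Embedding upper semilattices of size at most aleph-1}}
\label{sec:main}

We now turn to the main theorem.

\begin{nonamethm}[Theorem~\ref{thm:main}]
Every usl~$L$ of size at most~$\aleph_1$ with the countable predecessor
property is isomorphic to an ideal of~$\cD_Z$.
\end{nonamethm}

We will build a set~$X_a$ for each $a \in L$. A forcing condition describes
finitely many of these sets as functions of a path through a computable
product of finite tables. We first develop the tables, then the forcing, and
finally the transfinite construction.

\subsection{Definitions}

Let~$K$ be a finite usl.

\begin{defn}\label{def:table}
Suppose that a finite nonempty set~$\Theta$ carries a preorder~$\sq_a$ for
each $a \in K$. Suppose also that each $t \in \Theta$ is assigned a
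family~$\cG_t$ of subsets of $\Theta \setminus \{t\}$, with
$\emptyset \in \cG_t$. The members of~$\cG_t$ are the \emph{gates at~$t$}.
\begin{enumerate}
\item We write $\up{a}t = \{s \mid t \sq_a s\}$, and $s \sim_a t$ if
$s \sq_a t \sq_a s$. An \emph{$a$-upset} is a set closed upward
under~$\sq_a$.
\item An $a$-upset~$U$ is \emph{$a$-closed} if, for every
$t \in \Theta \setminus U$, the set $U \cap \up{a}t$ is contained in a gate
at~$t$.
\item For $a \neq 0$, the \emph{basic $a$-sets} are the sets
$G \cap \up{a}t$, where $t \in \Theta$ and $G \in \cG_t \cup \{\Theta\}$.
\item $\Theta$ is a \emph{$K$-table} if
\begin{itemize}
\item[(T1)] for all $s,t \in \Theta$, the set $\{a \mid s \sq_a t\}$ is an
ideal of~$K$, and
\item[(T2)] for all $a \neq 0$, every basic $a$-set is $a$-closed.
\end{itemize}
\item A map $h \colon H \to \Theta$ between two such structures is
\emph{faithful} if, for all $s,t \in H$ and $a \in K$,
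\[
s \sq_a t \iff h(s) \sq_a h(t), \qquad
\cG_t = \{h^{-1}(G) \mid G \in \cG_{h(t)}\}.
\]
A faithful map need not be injective. An \emph{extension} of a
table~$\Theta$ is a table containing~$\Theta$ for which the inclusion is
faithful.
\end{enumerate}
\end{defn}

Condition~(T1) says that~$\sq_0$ relates all pairs and that $\sq_{a \vee b}$
is the intersection of $\sq_a$ and~$\sq_b$. To see the purpose of the gates,
imagine an oracle that tells us which basic $a$-sets contain an unknown
point~$s$. A positive answer can certify that $t \sq_a s$. One further
negative answer can then certify that~$s$ avoids a given gate at~$t$. This
suffices to decide membership of~$s$ in any $a$-closed set.

\begin{rem}\label{rem:table}
The following facts come directly from the definition.
\begin{enumerate}
\item\label{it:closed}
The $0$-closed sets of a table~$\Theta$ are $\emptyset$ and~$\Theta$. An
intersection of $a$-closed sets is $a$-closed, and an $a$-closed set is
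$b$-closed for all $b \geq a$.
\item\label{it:pull}
Preimages of $a$-closed sets under faithful or constant maps are $a$-closed.
If $h \colon H \to \Theta$ is faithful, every basic $a$-set of~$H$ is the
preimage of a basic $a$-set of~$\Theta$. In particular, (T2) passes
from~$\Theta$ to~$H$.
\item\label{it:parts}
Suppose that a structure is partitioned into tables whose inclusions are
faithful, and that~$\sq_a$ never relates points of different parts. Then
(T2) holds for~$a$. Indeed, each basic $a$-set is a basic $a$-set of one
part, and the empty gate serves at the points of all other parts.
\item\label{it:restr}
If~$J$ is a sub-usl of~$K$, forgetting~$\sq_a$ for $a \notin J$ turns a
$K$-table~$\Theta$ into a $J$-table $\Theta \restr J$. If~$J$ is an ideal,
every $J$-table arises in this way: let~$\sq_a$ be equality for
$a \notin J$.
\end{enumerate}
\end{rem}

We take the points of tables to be natural numbers and code tables by
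canonical indices. There are finitely many $K$-tables of each size up to
isomorphism. The properties required of the tables in the next four lemmas
are decidable, so these tables can be found effectively by search.

\subsection{Extending tables}

We begin with two ways of combining tables.

\begin{lemma}\label{lem:stack}
Finitely many disjoint $K$-tables have a common extension with a
$\sq_1$-least point and a $\sq_1$-greatest point.
\end{lemma}

\begin{proof}
List the tables as $\Theta_0,\dots,\Theta_k$, after adding a one-point table
at each end. Write $\Theta_{>i}$ for $\bigcup_{j>i} \Theta_j$. For
$a \neq 0$, keep~$\sq_a$ on each~$\Theta_i$, and put every point
of~$\Theta_i$ below every point of~$\Theta_{>i}$. The gates at
$t \in \Theta_i$ are~$\emptyset$ and the sets $G \cup \Theta_{>i}$, where~$G$
is a gate at~$t$ in~$\Theta_i$. Then (T1) holds and the inclusions are
faithful.

A nonempty basic $a$-set has the form $F \cup \Theta_{>i}$, with~$F$ a basic
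$a$-set of~$\Theta_i$. This is an $a$-upset. At $t \in \Theta_i \setminus F$,
a gate~$G$ that serves for~$F$ gives the required gate $G \cup \Theta_{>i}$.
At $t \in \Theta_j$ with $j<i$, use the gate~$\Theta_{>j}$.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let~$J$ be an ideal of~$K$ and~$\Xi$ a $J$-table. Let $H_0,\dots,H_k$ be
disjoint $K$-tables, with faithful maps $f_i \colon H_i \restr J \to \Xi$.
Then $\Theta = \bigcup_i H_i$ can be made into a $K$-table extending
each~$H_i$, such that $\pi = \bigcup_i f_i \colon \Theta \restr J \to \Xi$ is
faithful.
\end{lemma}

\begin{proof}
For $a \in J$, let $s \sq_a t$ iff $\pi(s) \sq_a \pi(t)$. For $a \notin J$,
take the union of the relations~$\sq_a$ on the~$H_i$. The gates at~$t$ are
the sets $\pi^{-1}(G)$ with $G \in \cG_{\pi(t)}$. Then~$\pi$ is faithful, and
so are the inclusions, since the~$f_i$ are. For points in different parts,
the set in~(T1) is an ideal of~$J$, and hence of~$K$. Condition~(T2) follows
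from Remark~\ref{rem:table}\eqref{it:pull} for $a \in J$, and from
Remark~\ref{rem:table}\eqref{it:parts} for $a \notin J$.
\end{proof}

The next lemma reduces a question about gates to one about preorders.

\begin{lemma}\label{lem:upset}
For every $K$-table~$\Theta$ and $c \in K$, there is an extension~$\Theta'$
of~$\Theta$ such that, whenever $V \subseteq \Theta'$ is $1$-closed and a
$c$-upset, $V \cap \Theta$ is $c$-closed in~$\Theta$.
\end{lemma}

\begin{proof}
If $c \in \{0,1\}$, take $\Theta' = \Theta$. Otherwise, let $J = [0,c]$. For
each $t \in \Theta$ and each
$S \subseteq \{s \mid t \sq_c s \text{ and } s \not\sq_c t\}$, define a
structure~$\Sigma_{t,S}$ on $S \cup \{t\}$ as follows. Its gates are the
traces of the gates of~$\Theta$. For $a \in J$, the preorder~$\sq_a$ is
inherited from~$\Theta$. For $a \notin J$, let $u \sq_a v$ iff $u = v$ or
$u = t$.

This is a $K$-table. Condition~(T1) holds because $t \sq_c s$ for all
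$s \in S$, and (T2) for $a \in J$ is inherited. For $a \notin J$, the basic
$a$-sets are the whole set, the gates at~$t$, and the singletons~$\{s\}$ with
$s \in S$. All are $a$-upsets, and it remains only to see that each $s \in S$
belongs to a gate at~$t$. This holds because $\up{c}s$ is $c$-closed
in~$\Theta$ and omits~$t$, while $s \in \up{c}s \cap \up{c}t$.

Obtain~$\Theta'$ by applying Lemma~\ref{lem:fiber} to~$\Theta$ and disjoint
copies of all the~$\Sigma_{t,S}$, with their natural maps into
$\Theta \restr J$. Let~$V$ be as in the statement, let
$t \in \Theta \setminus V$, and put $S = V \cap \Theta \cap \up{c}t$.
Since~$V$ is a $c$-upset, no $s \in S$ satisfies $s \sq_c t$. So~$\Theta'$
contains a copy $S^* \cup \{t^*\}$ of~$\Sigma_{t,S}$. Each point of this copy
is $\sim_c$-equivalent to its original. Hence $t^* \notin V$ and
$S^* \subseteq V \cap \up{1}t^*$. As~$V$ is $1$-closed,
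$S^* \subseteq \pi^{-1}(G)$ for some gate~$G$ at~$t$ in~$\Theta$. Thus
$S \subseteq G$.
\end{proof}

We can now prove the main property of tables. In a suitable extension, a
$d$-closed set either makes a prescribed separation on a copy of another
table, or its trace on the original table is closed for a smaller element
of~$K$.

\begin{lemma}\label{lem:sep}
Let~$H$ be a $K$-table, let $d \neq 0$, let~$B$ be a basic $d$-set of~$H$,
and let $y \in H \setminus B$. There is $c < d$ such that every
$K$-table~$\Theta$ has an extension~$\Theta^*$ in which each $d$-closed
set~$V$ satisfies one of the following:
\begin{enumerate}
\item\label{it:drop} $V \cap \Theta$ is $c$-closed in~$\Theta$.
\item\label{it:sep} There is a faithful $h \colon H \to \Theta^*$ with
$h(B) \subseteq V$ and $h(y) \notin V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B = G_0 \cap \up{d}t_0$ with $G_0 \in \cG_{t_0} \cup \{H\}$. Put
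$B_a = G_0 \cap \up{a}t_0$ for $a \neq 0$, and $B_0 = H$. Each~$B_a$ is
$a$-closed, and $\{a \mid t \in B_a\}$ is an ideal for every $t \in H$.
Let~$c$ be the greatest $a \leq d$ with $y \in B_a$. Then $c < d$.

\begin{claim}\label{cl:glue}
If $u \sq_c v$ in a $K$-table~$\Theta$, then~$\Theta$ has an
extension~$\Theta^*$ in which every $d$-closed set~$V$ with $u \in V$ and
$v \notin V$ satisfies~\eqref{it:sep}.
\end{claim}

\begin{proof}
Add to~$\Theta$ two disjoint copies $H^1,H^2$ of~$H$ and two further points
$z^1,z^2$. A superscript~$i$ denotes the copy in~$H^i$ of a point or subset
of~$H$. Let~$\sq_0$ relate all pairs. For $a \neq 0$, keep~$\sq_a$ on each of
the five parts $\Theta$, $H^1$, $H^2$, $\{z^1\}$, $\{z^2\}$. If
$0 \neq a \leq d$, add the following relations, for $s \in \Theta$,
$t \in H$ and $i = 1,2$:
\begin{align*}
s \sq_a t^i &\iff s \sq_a u \text{ and } t \in B_a,\\
s \sq_a z^i &\iff s \sq_a v,\\
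t^i \sq_a z^i &\iff t \sq_a y.
\end{align*}
The only case of transitivity that needs an argument is
$s \sq_a t^i \sq_a z^i$. Here $y \in B_a$, so $a \leq c$. Hence
$s \sq_a u \sq_a v$, and $s \sq_a z^i$. Condition~(T1) holds because an
intersection of ideals is an ideal.

Let $\rho \colon \Theta^* \to \Theta$ fix~$\Theta$ pointwise, send
$H^1 \cup H^2$ to~$u$, and send $z^1,z^2$ to~$v$. Define the gates as
follows.
\begin{itemize}
\item At $s \in \Theta$: the sets $\rho^{-1}(G)$, where~$G$ is a gate at~$s$
in~$\Theta$, and the two sets $H^i \cup \{z^i\}$.
\item At $t^i$: the empty set and the sets $G^i \cup \{z^i\}$, where~$G$ is a
gate at~$t$ in~$H$.
\item At $z^i$: the empty set only.
\end{itemize}
The inclusions of the five parts are faithful. So (T2) holds for $a \nleq d$
by Remark~\ref{rem:table}\eqref{it:parts}. For $0 \neq a \leq d$, every basic
$a$-set~$U$ of~$\Theta^*$ is of one of two kinds:
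\begin{itemize}
\item[(i)] $U$ is the upward closure of an $a$-closed $F \subseteq \Theta$.
That is, $U$ consists of~$F$, together with $B_a^1 \cup B_a^2$ if $u \in F$,
and with $z^1,z^2$ if $v \in F$.
\item[(ii)] $U$ is an $a$-upset contained in some $H^i \cup \{z^i\}$, and
$U \cap H^i$ is $a$-closed in~$H^i$.
\end{itemize}
Indeed, the sets $\up{a}s$ and $\rho^{-1}(G) \cap \up{a}s$ with
$s \in \Theta$ are of kind~(i), and the remaining ones are of kind~(ii).

We check that both kinds are $a$-closed. At a point $z^i \notin U$, the empty
gate serves. At a point $t^i \notin U$, some gate $G^i \cup \{z^i\}$ serves,
because $\up{a}t^i \subseteq H^i \cup \{z^i\}$ and $U \cap H^i$ is $a$-closed
in~$H^i$. Finally, let $s \in \Theta \setminus U$. For kind~(ii), use the
gate $H^i \cup \{z^i\}$. For kind~(i), we have
$\rho(U \cap \up{a}s) \subseteq F \cap \up{a}s$. The latter set lies in a
gate~$G$ at~$s$ in~$\Theta$, so $\rho^{-1}(G)$ serves. Thus~$\Theta^*$ is a
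table extending~$\Theta$.

Now let~$V$ be $d$-closed, with $u \in V$ and $v \notin V$. Then
$B^1 \cup B^2 \subseteq V$. If both $y^1$ and~$y^2$ were in~$V$, then
$z^1,z^2 \in V \cap \up{d}v$. But no gate at~$v$ contains both $z^1$
and~$z^2$. So $y^i \notin V$ for some~$i$, and $t \mapsto t^i$ is the
required map.
\end{proof}

Given~$\Theta$, take~$\Theta'$ from Lemma~\ref{lem:upset}. Then extend
repeatedly by Claim~\ref{cl:glue}, once for each pair $u \sq_c v$ of points
of~$\Theta'$, and call the result~$\Theta^*$. Suppose that
$V \subseteq \Theta^*$ is $d$-closed and fails~\eqref{it:sep}. Its trace on
each intermediate table is $d$-closed, so $V \cap \Theta'$ is a $c$-upset by
the claim. It is also $1$-closed, and Lemma~\ref{lem:upset}
gives~\eqref{it:drop}.
\end{proof}

\subsection{The forcing partial order}

\begin{defn}\label{def:cond}
\begin{enumerate}
\item A \emph{rich $K$-sequence} is a computable sequence
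$(\Theta_n)_{n \in \omega}$ of $K$-tables such that every $K$-table with at
most~$n$ points has a faithful map into~$\Theta_n$. Its \emph{paths} are the
elements of the compact space $\prod_n \Theta_n$, and its \emph{strings} are
their finite initial segments. We write~$[\sigma]$ for the set of paths
extending a string~$\sigma$.
\item An \emph{$a$-code} is a computable sequence
$C = (n_x,U_x)_{x \in \omega}$, where each~$U_x$ is an $a$-closed subset
of~$\Theta_{n_x}$. For a path~$g$, let
\[
C(g) = \{x \mid g(n_x) \in U_x\}.
\]
The code is \emph{complete} if $a = 0$ or it lists every pair $(n,U)$
with~$U$ a basic $a$-set of~$\Theta_n$.
\item A \emph{condition~$p$ on~$K$} consists of a rich $K$-sequence and a
complete $a$-code $C_a = C^p_a$ for each $a \in K$. We write $K_p = K$.
\end{enumerate}
\end{defn}

By Lemma~\ref{lem:stack}, there are rich $K$-sequences all of whose tables
have $\sq_1$-least and $\sq_1$-greatest points. If~$J$ is an ideal of~$K_p$,
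then restricting the tables to~$J$ and keeping the codes for $a \in J$ gives
a condition $p \restr J$, by Remark~\ref{rem:table}\eqref{it:restr}.

The following lemma supplies the order and the joins.

\begin{lemma}\label{lem:code}
Let $c \leq a \vee b$. Let~$C$ be a $c$-code, $D$ a complete $a$-code,
and~$E$ a complete $b$-code. Then $C(g) \leq_Z D(g) \oplus E(g)$ for every
path~$g$. In particular, in any condition, $C_0(g)$ is computable and
$C_{a \vee b}(g) \equiv_Z C_a(g) \oplus C_b(g)$.
\end{lemma}

\begin{proof}
If $c = 0$, then $C(g)$ is computable. Otherwise we may assume $a,b \neq 0$:
if, say, $a = 0$, replace $(a,D)$ by $(b,E)$. Let $(n,U)$ be the $x$th entry
of~$C$. Then~$U$ is $(a \vee b)$-closed, so for each $t \notin U$ we can find
a gate $G_t \in \cG_t$ containing $U \cap \up{a \vee b}t$. We have
\begin{align*}
x \in C(g) &\iff \exists t \in U\,
  \big(g(n) \in \up{a}t \ \&\ g(n) \in \up{b}t\big),\\
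x \notin C(g) &\iff \exists t \notin U\,
  \big(g(n) \in \up{a}t \ \&\ g(n) \in \up{b}t \ \&\
  g(n) \notin G_t \cap \up{a}t\big),
\end{align*}
where the forward implications are witnessed by $t = g(n)$. By completeness,
each clause about~$g(n)$ on the right is a single query to $D(g)$ or~$E(g)$,
which can be found effectively. Only the last query is negative.
\end{proof}

\begin{defn}\label{def:order}
Let~$K$ be a sub-usl of a finite usl~$M$. Let $(\Theta_n)$ be a rich
$K$-sequence and $(H_m)$ a rich $M$-sequence.
\begin{enumerate}
\item A \emph{substitution} from $(H_m)$ into $(\Theta_n)$ is a computable
sequence of numbers $m(n)$ and maps
$h_n \colon H_{m(n)} \restr K \to \Theta_n$ such that each~$h_n$ is faithful
or constant, and each~$m$ equals $m(n)$ for some~$n$ with~$h_n$ faithful. It
acts on paths by $\hat h(g)(n) = h_n(g(m(n)))$.
\item The \emph{pullback} of a code $C = (n_x,U_x)_x$ is
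$h^*C = (m(n_x), h_{n_x}^{-1}(U_x))_x$. Thus $(h^*C)(g) = C(\hat h(g))$.
\item A condition~$q$ \emph{refines}~$p$, written $q \preceq p$, if~$K_p$ is
a sub-usl of~$K_q$ and some substitution from the tables of~$q$ into those
of~$p$ satisfies $C^q_a = h^*C^p_a$ for all $a \in K_p$.
\end{enumerate}
\end{defn}

Substitutions compose, so~$\preceq$ is a preorder. We have
$p \preceq p \restr J$ for every ideal~$J$ of~$K_p$. If $q \preceq p$ and
$K_q = K_p$, then also $q \restr J \preceq p \restr J$. We say that~$p$
\emph{forces} a statement about sets~$X_a$, $a \in K_p$, if the statement
holds of the sets $C^p_a(g)$ for every path~$g$. Whatever~$p$ forces, its
refinements force as well.

By Remark~\ref{rem:table}\eqref{it:pull}, the pullback of a complete $a$-code
is a complete $a$-code. So every substitution into the tables of~$p$ yields a
refinement of~$p$ on~$M$: pull back the codes of~$p$, and choose arbitrary
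complete codes for the elements of $M \setminus K_p$.

The simplest substitutions are the \emph{thinnings}. Given any rich
$M$-sequence $(H_m)$, choose computably $n_0 < n_1 < \cdots$ with
$n_m \geq |H_m|$. Set $m(n_m) = m$ and let~$h_{n_m}$ be faithful, which is
possible by richness. At every other level~$n$, set $m(n) = 0$ and let~$h_n$
be constant. Given a string~$\sigma$, we can take $n_0 \geq |\sigma|$ and
choose the constants so that $\hat h(g) \in [\sigma]$ for all~$g$. We call
this \emph{thinning above~$\sigma$}.

\subsection{Four propositions}

The first two propositions let us enlarge the usl of a condition while
respecting commitments already made on an ideal.

\begin{defn}
Let~$p$ be a condition with tables $(\Theta_n)$, and let~$J$ be an ideal
of~$K_p$. Then~$p$ \emph{lifts over~$J$} if, for every~$n$, every
$K_p$-table~$H$ with at most~$n$ points, and every faithful
$f \colon H \restr J \to \Theta_n \restr J$, there is a faithful
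$f' \colon H \to \Theta_n$ with $f'(t) \sim_a f(t)$ for all $t \in H$ and
$a \in J$.
\end{defn}

\begin{prop}\label{prop:lift}
For every condition~$p$ and ideal~$J$ of~$K_p$, some $q \preceq p$ on~$K_p$
lifts over~$J$.
\end{prop}

\begin{proof}
Let $(\Xi_n)$ be a rich $K_p$-sequence. For each~$n$, list up to isomorphism
the finitely many pairs $(H,\varphi)$ in which~$H$ is a $K_p$-table with at
most~$n$ points and $\varphi \colon H \restr J \to \Xi_n \restr J$ is
faithful. Apply Lemma~\ref{lem:fiber} to these pairs together with
$(\Xi_n,\mathrm{id})$. This gives an extension~$\Xi'_n$ of~$\Xi_n$ and a
faithful map $\pi \colon \Xi'_n \restr J \to \Xi_n \restr J$.

Suppose that $|H| \leq n$ and $f \colon H \restr J \to \Xi'_n \restr J$ is
faithful. Let~$f'$ map~$H$ onto the part of~$\Xi'_n$ that belongs to the pair
$(H,\pi f)$. Then $\pi f' = \pi f$, so $f'(t) \sim_a f(t)$ for $a \in J$. The
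sequence $(\Xi'_n)$ is rich, and thinning gives a refinement of~$p$ with
these tables.
\end{proof}

\begin{prop}\label{prop:amalg}
Let~$M$ be a finite usl, $K$ a sub-usl of~$M$, and~$J'$ an ideal of~$M$. Put
$J = K \cap J'$. Let~$p$ be a condition on~$K$ that lifts over~$J$, and
let~$q$ be a condition on~$J'$ with $q \preceq p \restr J$. Then there is a
condition~$r$ on~$M$ with $r \preceq p$ and $r \restr J' \preceq q$.
\end{prop}

\begin{proof}
Let $(\Theta_n)$ and $(\Xi_m)$ be the tables of $p$ and~$q$, and let
$(m(n),h_n)_n$ witness $q \preceq p \restr J$. The tables of~$r$ will be any
rich $M$-sequence $(H_l)$. Choose a thinning from $(H_l)$ into $(\Xi_m)$
whose levels $m_0 < m_1 < \cdots$ also satisfy
\[
m_l \notin \{m(n) \mid n < |H_l|\}.
\]
Composing it with the given substitution yields a substitution $(l(n),f_n)_n$
from $(H_l)$ into $(\Theta_n \restr J)$.

Suppose that $m(n) = m_l$ and~$h_n$ is faithful. Then
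$f_n \colon H_l \restr J \to \Theta_n \restr J$ is faithful and
$n \geq |H_l|$. Since~$p$ lifts over~$J$, we can find a faithful
$f'_n \colon H_l \restr K \to \Theta_n$ that agrees with~$f_n$ up to~$\sim_a$
for all $a \in J$. For every other~$n$, the map~$f_n$ is constant, and we put
$f'_n = f_n$. Then $(l(n),f'_n)_n$ is a substitution into $(\Theta_n)$.

For $a \in K$, define~$C^r_a$ by pulling back~$C^p_a$ along this
substitution. For $a \in J'$, define it by pulling back~$C^q_a$ along the
thinning. The two definitions agree for $a \in J$, since an $a$-upset has the
same preimage under $f_n$ and~$f'_n$. Choose arbitrary complete codes for the
remaining elements of~$M$.
\end{proof}

The third proposition keeps the degrees apart.

\begin{prop}\label{prop:diag}
Let~$p$ be a condition and let $a \nleq b$ in~$K_p$. For every~$\Phi$, some
$q \preceq p$ on~$K_p$ forces $X_a \neq \Phi[X_b]$.
\end{prop}

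\begin{proof}
Define a table on two points $s,t$ by letting $s \sq_c t$ iff $c \leq b$, and
$t \sq_c s$ iff $c = 0$, with every set omitting a point being a gate at that
point. By richness, the table~$\Theta_2$ of~$p$ therefore has points $s,t$
with $s \sq_b t$ and $s \not\sq_a t$. Choose~$x$ such that the $x$th entry
of~$C_a$ is $(2,\up{a}s)$.

If no path~$g$ with $g(2) = s$ has $x \in \Phi[C_b(g)]$, thin above a
string~$\sigma$ with $\sigma(2) = s$. This forces
$x \in X_a \setminus \Phi[X_b]$. Otherwise, take such a path~$g$ and change
its value at~$2$ to~$t$, obtaining~$g'$. Then $C_b(g) \subseteq C_b(g')$, so
$x \in \Phi[C_b(g')] \setminus C_a(g')$. This is witnessed by an initial
segment of~$g'$, and we thin above it.
\end{proof}

The fourth proposition shows that no unwanted degrees appear.

\begin{prop}\label{prop:core}
Let~$p$ be a condition on~$K$, let $b \in K$, and fix $(\Phi,\Psi)$. There
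are $q \preceq p$ on~$K$ and $d \in K$ such that~$q$ forces: if $(\Phi,\Psi)$
is valid on~$X_b$, then $\Phi[X_b] \equiv_Z X_d$.
\end{prop}

\begin{proof}
All conditions in this proof are on~$K$. We will replace~$p$ by a refinement
twice, always writing $(\Theta_n)$ and~$C_a$ for its current tables and
codes. Consider the uniformly effectively open sets of paths
\[
P_x = \{g \mid x \in \Phi[C_b(g)]\}, \qquad
N_x = \{g \mid x \in \Psi[C_b(g)]\}.
\]
The corresponding sets $P^q_x,N^q_x$ for a refinement~$q$ are their preimages
under~$\hat h$.

If for some~$x$ there is a string~$\sigma$ such that~$[\sigma]$ is contained
in $P_x \cap N_x$ or disjoint from $P_x \cup N_x$, then thinning
above~$\sigma$ forces $(\Phi,\Psi)$ to be invalid on~$X_b$, and we are done.
So assume that $P_x$ and~$N_x$ are always disjoint, with dense union.

\subsubsection*{Step 1: Making the reduction total}

Take a rich sequence $(H_m)$ whose tables have $\sq_1$-greatest points. We
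define a thinning in stages. At stage~$x$, choose $n_x \geq |H_x|$ beyond all
levels treated so far, choose a faithful~$h_{n_x}$, and fill the intervening
levels with constants. By density, we can find a finite sequence~$\tau$ of
values for the following levels such that
$[\sigma^\frown\tau] \subseteq P_x \cup N_x$ for every string~$\sigma$ of
length $n_x+1$: treat these finitely many strings in turn, lengthening~$\tau$
each time. Use~$\tau$ for the next constants.

Replace~$p$ by the resulting refinement. Now each~$\Theta_n$ has a
$\sq_1$-greatest point~$\top_n$, and~$N_x$ is the complement of~$P_x$. By
compactness, we can compute from~$x$ a finite description of the clopen
set~$P_x$. The same is then true for every further refinement.

\subsubsection*{Step 2: Choosing~$d$}

Call a clopen set of paths an \emph{$a$-box} if it is empty or is a product
$\prod_n V_n$ of $a$-closed sets. In a nonempty $a$-box, $V_n = \Theta_n$ for
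almost all~$n$.

\begin{claim}\label{cl:box}
Every~$P_x$ is a $1$-box.
\end{claim}

\begin{proof}
Order the paths coordinatewise by~$\sq_1$. The set $C_b(g)$ increases
with~$g$, so~$P_x$ is closed upward. Assume $P_x \neq \emptyset$. Then~$P_x$
contains the path $\top = (\top_n)_n$. Let $\top[n,t]$ be this path with its
$n$th value changed to~$t$, and put
\[
V_n = \{t \in \Theta_n \mid \top[n,t] \in P_x\}.
\]
Each~$V_n$ is a $1$-upset, and $P_x \subseteq \prod_n V_n$.

Let $g \notin P_x$, and take an axiom for~$x$ in~$\Psi$ that applies
to~$C_b(g)$. It does not apply to $C_b(\top)$, so it has a negative query
$z \in C_b(\top) \setminus C_b(g)$. Let $(k,U)$ be the $z$th entry of~$C_b$.
Thus $\top_k \in U$ and $g(k) \notin U$. Since~$z$ is the only negative
query,
\begin{equation}\label{eq:one}
g \sq_1 g' \text{ and } g'(k) \notin U \implies g' \notin P_x.
\end{equation}
Taking $g' = \top[k,g(k)]$ gives $g(k) \notin V_k$. Hence
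$P_x = \prod_n V_n$.

Finally, let $t \notin V_n$, and apply the same argument to $g = \top[n,t]$.
Since $g(k) \neq \top_k$, we have $k = n$, and~\eqref{eq:one} gives
$V_n \cap \up{1}t \subseteq U \cap \up{1}t$. The latter set lies in a gate
at~$t$, because~$U$ is $1$-closed and omits~$t$. So~$V_n$ is $1$-closed.
\end{proof}

By the claim, we can choose $d \in K$ minimal such that, for some
$q \preceq p$, all the sets~$P^q_x$ are $d$-boxes. Replace~$p$ by such a~$q$.
For nonempty~$P_x$, write $P_x = \prod_n V_{x,n}$. From~$x$ we can decide
whether~$P_x$ is empty and, if it is not, compute its factors and a
number~$k_x$ such that $V_{x,n} = \Theta_n$ for all $n > k_x$.

Put $A(g) = \Phi[C_b(g)] = \{x \mid g \in P_x\}$. Let~$D$ be a $d$-code
listing all $d$-closed subsets of all the~$\Theta_n$. Then
$A(g) \leq_c D(g)$, so Lemma~\ref{lem:code} gives
\begin{equation}\label{eq:upper}
A(g) \leq_Z C_d(g) \quad \text{for every path } g.
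\end{equation}
If $d = 0$, both sets are computable and we are done. Assume $d \neq 0$.

\subsubsection*{Step 3: Recovering~$X_d$}

The minimality of~$d$ provides all the separations that we need.

\begin{claim}\label{cl:split}
Let~$H$ be a $K$-table, $B$ a basic $d$-set of~$H$, and
$y \in H \setminus B$. For every string~$\sigma$, there are $x$,
$n \geq |\sigma|$, and a faithful $h \colon H \to \Theta_n$ such that
\[
P_x \cap [\sigma] \neq \emptyset, \qquad h(B) \subseteq V_{x,n}, \qquad
h(y) \notin V_{x,n}.
\]
\end{claim}

\begin{proof}
Suppose not. Let $c<d$ be given by Lemma~\ref{lem:sep}. Take a rich sequence
$(\Xi_m)$, and compute extensions~$\Xi^*_m$ as in that lemma. Choose
computably $|\sigma| \leq n_0 < n_1 < \cdots$ with $n_m \geq |\Xi^*_m|$, and
faithful maps $f_m \colon \Xi^*_m \to \Theta_{n_m}$. Their restrictions to
the~$\Xi_m$ give a thinning above~$\sigma$, and so a condition $q \preceq p$
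with tables $(\Xi_m)$.

If~$P^q_x$ is nonempty, then~$P_x$ meets~$[\sigma]$ and
\[
P^q_x = \prod_m \big( f_m^{-1}(V_{x,n_m}) \cap \Xi_m \big).
\]
The set $f_m^{-1}(V_{x,n_m})$ is $d$-closed in~$\Xi^*_m$. It cannot satisfy
Lemma~\ref{lem:sep}\eqref{it:sep}, since composing with~$f_m$ would give a
map as in the claim. So its trace on~$\Xi_m$ is $c$-closed. Thus
every~$P^q_x$ is a $c$-box, contrary to the minimality of~$d$.
\end{proof}

Take a rich sequence $(H_m)$ in which each~$H_m$ has a $\sq_1$-least
point~$\bot_m$. List effectively all triples $(m,B,y)$, where~$B$ is a basic
$d$-set of~$H_m$ and $y \in H_m \setminus B$. Every~$m$ occurs, since the
empty set is basic. We build a substitution from $(H_m)$ into $(\Theta_n)$,
treating one triple at a time.

Suppose that $m(j)$ and~$h_j$ are defined exactly for $j < \ell$, and that
the next triple is $(m,B,y)$. Let $\sigma(j) = h_j(\bot_{m(j)})$ for
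$j < \ell$. Search for $x$, $n$ and~$h$ as in Claim~\ref{cl:split}, with
$H = H_m$, and record $x(m,B,y) = x$. Set $m(n) = m$ and $h_n = h$. For every
other~$j$ with $\ell \leq j \leq \max(n,k_x)$, set $m(j) = 0$ and let~$h_j$
be constant with value in~$V_{x,j}$.

Let $q \preceq p$ be the refinement obtained from this substitution. Fix a
triple $(m,B,y)$, with $\ell$, $\sigma$, $x$ and~$n$ as above. For
$j < \ell$, the $1$-upset~$V_{x,j}$ contains $\sigma(j) = h_j(\bot_{m(j)})$,
and hence the whole range of~$h_j$. For $j \geq \ell$ with $j \neq n$, it
contains the range of~$h_j$ by the choice of the constants and of~$k_x$.
Consequently, for every path~$g$ of~$q$,
\[
x \in A(\hat h(g)) \iff h_n(g(m)) \in V_{x,n}.
\]
The right side is true if $g(m) \in B$ and false if $g(m) = y$. Letting~$y$
vary, we obtain
\[
g(m) \in B \iff \{x(m,B,y) \mid y \in H_m \setminus B\} \subseteq
A(\hat h(g)).
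\]
So if~$E$ is a $d$-code listing exactly the basic $d$-sets of the~$H_m$, then
$E(g) \leq_c A(\hat h(g))$. As~$E$ is complete, Lemma~\ref{lem:code}
and~\eqref{eq:upper} yield
\[
C^q_d(g) \leq_Z E(g) \leq_Z A(\hat h(g)) \leq_Z C_d(\hat h(g)) = C^q_d(g).
\]
Since $A(\hat h(g)) = \Phi[C^q_b(g)]$, the condition~$q$ is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We build a generic filter on larger and larger countable ideals of~$L$. Each
stage must prepare for all later ones while meeting only countably many
requirements. For this reason, our requirements will not mention~$L$.

Fix a condition~$p$. An \emph{index} for a condition $q \preceq p$ is a
number coding a copy of the finite usl~$K_q$, with the elements of~$K_p$
named by constants, together with programs for the tables and codes of~$q$.

\begin{defn}\label{def:req}
A \emph{requirement over~$p$} is a class~$\cR$ of refinements of~$p$ such
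that:
\begin{itemize}
\item[(R1)] There is a formula~$\varphi$ of second-order arithmetic, without
set parameters, such that for every $q \preceq p$ and every index~$i$ of~$q$,
we have $q \in \cR$ iff $\varphi(i)$.
\item[(R2)] Every $q \preceq p$ has a refinement on~$K_q$ that lies in~$\cR$.
\end{itemize}
\end{defn}

By~(R1), there are only countably many requirements over~$p$, and they are
unaffected by renaming the elements of the usls involved. Refinement,
lifting, and forcing the statements in Propositions~\ref{prop:diag}
and~\ref{prop:core} can all be expressed as in~(R1).

Let~$I$ be an ideal of~$L$. An \emph{$I$-condition} is a condition on a
finite sub-usl of~$I$. If~$I$ is countable, there are only countably many
$I$-conditions.

\begin{defn}
A set~$\cF$ of $I$-conditions is \emph{generic for~$I$} if:
\begin{enumerate}
\item any two members of~$\cF$ have a common refinement in~$\cF$, and every
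condition refined by a member of~$\cF$ is in~$\cF$;
\item every $a \in I$ belongs to~$K_p$ for some $p \in \cF$; and
\item for each $p \in \cF$, the set~$\cF$ meets every requirement over~$p$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:step}
Let $I \subseteq I'$ be countable ideals of~$L$. Every set~$\cF$ generic
for~$I$ is contained in a set generic for~$I'$.
\end{lemma}

\begin{proof}
For an $I'$-condition~$p$, abbreviate $p \restr (K_p \cap I)$ by
$p \restr I$. Call~$p$ \emph{suitable} if it lifts over $K_p \cap I$ and
$p \restr I \in \cF$. Every member of~$\cF$ is suitable.

\begin{claim}\label{cl:suit}
Let~$p$ be suitable, let $q_1 \in \cF$ and $b \in I'$, and let~$\cR$ be a
requirement over a condition that~$p$ refines. Then some suitable~$r$ with
$b \in K_r$ refines~$p$, refines~$q_1$, and refines a member of~$\cR$.
\end{claim}

\begin{proof}
Let~$K'$ be the sub-usl of~$L$ generated by $K_p \cup \{b\}$. Choose
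$q_0 \in \cF$ refining both $p \restr I$ and~$q_1$, with
$K' \cap I \subseteq K_{q_0}$.

Let~$q$ be any refinement of~$q_0$, not necessarily an $I$-condition. An
\emph{amalgam} for~$K_q$ is a usl~$M$ having~$K_q$ as an ideal, together with
a usl embedding $\iota \colon K' \to M$ such that
\begin{itemize}
\item $\iota$ is the identity on $K' \cap I$ and sends $K' \setminus I$
outside~$K_q$, and
\item $M$ is generated by $K_q \cup \iota(K')$.
\end{itemize}
Since $|M| \leq |K_q| \cdot |K'|$, there are finitely many amalgams up to
isomorphism over~$K_q$. In each amalgam we identify~$K'$ with its image.
Let~$\cE$ be the class of all $q \preceq q_0$ such that, for every
amalgam~$M$ for~$K_q$, there is a condition~$r$ on~$M$ satisfying
\begin{equation}\label{eq:E}
\begin{gathered}
r \text{ refines both } p \text{ and a member of } \cR,\\
r \text{ lifts over } K_q, \quad \text{and} \quad
q \preceq r \restr K_q \preceq q_0.
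\end{gathered}
\end{equation}

We show that~$\cE$ is a requirement over~$q_0$. Its definition uses only
finitely many fixed finite objects and indices, together with the formula
defining~$\cR$. So (R1) holds. For~(R2), let $q \preceq q_0$ and consider one
amalgam~$M$. In~$M$ we have $K_p \cap K_q = K_p \cap I$, and
$q \preceq p \restr I$. Proposition~\ref{prop:amalg} therefore gives~$r'$
on~$M$ with $r' \preceq p$ and $r' \restr K_q \preceq q$. Without
changing~$M$, refine~$r'$ to a member of~$\cR$, and then, by
Proposition~\ref{prop:lift}, to a condition~$r$ that lifts over~$K_q$. Put
$q' = r \restr K_q$. Then $q' \preceq q$, and~\eqref{eq:E} holds with~$q$
replaced by~$q'$ or by any refinement of~$q'$ on~$K_q$. Treating the finitely
many amalgams in turn, we reach a member of~$\cE$ on~$K_q$.

By genericity, there is $q \in \cF \cap \cE$. Let~$M$ be the sub-usl of~$L$
generated by $K_q \cup K'$. Its elements have the form $a \vee a'$ with
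$a \in K_q$ and $a' \in K'$. If such an element lies in~$I$, then
$a' \in K' \cap I \subseteq K_q$. Hence $M \cap I = K_q$, and~$M$ is an
amalgam. Take~$r$ on~$M$ as in~\eqref{eq:E}. Since~$q$ refines
$r \restr I$, we have $r \restr I \in \cF$, so~$r$ is suitable. Finally,
$r \preceq q_0 \preceq q_1$.
\end{proof}

Starting from a member of~$\cF$, use the claim to build a sequence
$p_0 \succeq p_1 \succeq \cdots$ of suitable conditions. By countability, we
can arrange that every member of~$\cF$ is refined by some~$p_s$, and that
every $b \in I'$ lies in some~$K_{p_s}$. We also consider infinitely often
each pair $(p,\cR)$, where~$p$ is an $I'$-condition and~$\cR$ is a
requirement over~$p$. If $p_s \preceq p$ when the pair is considered, we
make~$p_{s+1}$ refine a member of~$\cR$. Otherwise we apply the claim with
the requirement consisting of all refinements of~$p_s$. The conditions
refined by some~$p_s$ form the desired generic set.
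\end{proof}

\subsubsection*{Construction}

By the countable predecessor property, each countable subset of~$L$ generates
a countable ideal. So~$L$ is the union of a continuous nondecreasing chain
$(I_\alpha)_{\alpha < \omega_1}$ of countable ideals with $I_0 = \{0\}$.

We define a nondecreasing chain of sets~$\cF_\alpha$, generic for~$I_\alpha$.
To obtain~$\cF_0$, build a descending sequence of conditions on~$\{0\}$ with
the bookkeeping just described, using~(R2) in place of Claim~\ref{cl:suit}.
At successor stages, use Lemma~\ref{lem:step}. At limit stages, take unions;
the union of a chain of generic sets is generic for the union of their
ideals. For the same reason, $\cF = \bigcup_{\alpha<\omega_1} \cF_\alpha$ is
generic for~$L$.

For $p \in \cF$, consider the families $(X_a)_{a \in L} \in (2^\omega)^L$ for
which there is a path~$g$ of~$p$ with $X_a = C^p_a(g)$ for all $a \in K_p$.
They form a nonempty closed set, which can only shrink when~$p$ is refined.
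Since~$\cF$ is directed, compactness gives one family $(X_a)_{a \in L}$ lying
in all these sets. It satisfies every statement forced by a member of~$\cF$.

\subsubsection*{Verification}

Given $a,b \in L$, choose $p \in \cF$ with $a,b \in K_p$. By
Lemma~\ref{lem:code}, the set~$X_0$ is computable and
$X_{a \vee b} \equiv_Z X_a \oplus X_b$.

Suppose $a \nleq b$. For each~$\Phi$, the refinements of~$p$ that force
$X_a \neq \Phi[X_b]$ form a requirement over~$p$, by
Proposition~\ref{prop:diag}. Hence $X_a \nleq_e X_b$, and in particular
$X_a \nleq_Z X_b$. So $a \mapsto \deg(X_a)$ is a usl embedding of~$L$
into~$\cD_Z$.

Finally, suppose $A \leq_Z X_b$ via $(\Phi,\Psi)$. The conditions
$q \preceq p$ that satisfy the conclusion of Proposition~\ref{prop:core} for
some $d \in K_q$ form a requirement over~$p$. Since~$\cF$ meets it,
$A \equiv_Z X_d$ for some $d \in L$. The image of the embedding is therefore
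downward closed, and so it is an ideal isomorphic to~$L$. \qed

\section{\texorpdfstring{The bound $\aleph_1$}{The bound aleph-1}}
\label{sec:bound}

Groszek and Slaman~\cite{GS83} proved the counterpart of the next result for
the Turing degrees. We use Kunen's isomorphism-of-names
argument~\cite{Ku68}.

\begin{prop}\label{prop:bound}
If ZFC is consistent, then it is consistent that $2^{\aleph_0} = \aleph_2$
and that some usl of size~$\aleph_2$, in which every element has finitely
many predecessors, is not isomorphic to a sub-usl of~$\cD_Z$.
\end{prop}

\begin{proof}
Take distinct symbols $a_\alpha,b_\alpha$ for $\alpha < \omega_2$, and one
more symbol~$c$. Let~$L$ consist of the finite sets~$F$ of symbols such that
$c \in F$ whenever $a_\alpha,b_\beta \in F$ for some $\alpha<\beta$. Under
inclusion, $L$ is a usl in which every element has finitely many
predecessors. An embedding of~$L$ as a sub-usl of~$\cD_Z$ would give sets
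$A_\alpha,B_\alpha,C \subseteq \omega$ with
\begin{equation}\label{eq:chain}
C \leq_Z A_\alpha \oplus B_\beta \iff \alpha < \beta.
\end{equation}

Over a model of GCH, force with the finite partial functions from~$\omega_2$
to~$2$. This preserves cardinals and makes $2^{\aleph_0} = \aleph_2$. Suppose
that a condition~$s$ forces~\eqref{eq:chain} for nice names
$\dot A_\alpha,\dot B_\alpha,\dot C$. Fix a countable subset of~$\omega_2$
supporting $s$ and~$\dot C$, and enlarge it to a countable set~$S_\alpha$
that also supports $\dot A_\alpha$ and~$\dot B_\alpha$. By CH in the ground
model, $\aleph_2$ many of the~$S_\alpha$ form a $\Delta$-system with
root~$R$. Again by CH, the triples $(S_\alpha,\dot A_\alpha,\dot B_\alpha)$
have only~$\aleph_1$ isomorphism types over~$R$. So for some $\alpha<\beta$,
a permutation of~$\omega_2$ fixing~$R$ pointwise exchanges
$(\dot A_\alpha,\dot B_\alpha)$ with $(\dot A_\beta,\dot B_\beta)$. It fixes
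$s$ and~$\dot C$. Since~$s$ forces
$\dot C \leq_Z \dot A_\alpha \oplus \dot B_\beta$, it also forces
$\dot C \leq_Z \dot A_\beta \oplus \dot B_\alpha$,
contradicting~\eqref{eq:chain}.
\end{proof}

In view of Theorem~\ref{thm:main}, it is thus independent of ZFC whether
every usl of size at most~$2^{\aleph_0}$ with the countable predecessor
property is isomorphic to an ideal of~$\cD_Z$.

\end{document}
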